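\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definit}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]

\def\M{{\cal M}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\T{{\cal T}}
\def\C{{\cal C}}
\def\OM{{\cal O}_{\cal M}}
\def\hol{\mathfrak{hol}}
\def\gl{\mathfrak{gl}}
\def\Hol{\mathop{\rm Hol}\nolimits}
\def\na{\nabla}
\def\p{\partial}
\def\al{\alpha}
\def\ga{\gamma}
\def\om{\omega}
\def\Ga{\Gamma}

\title{A short proof of the holonomy principle\\ for supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Galaev's theorem that the parallel sections of a
locally free sheaf over a supermanifold correspond to the holonomy-invariant
vectors at one point. The parallel section with a prescribed value is written
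down by a closed formula. The same formula yields the correspondence between
parallel locally direct subsheaves and holonomy-invariant supersubspaces.
\end{abstract}

{\bf Mathematical subject codes:} 58A50, 53C29

\tableofcontents

\section{Introduction}

On a smooth manifold, a vector fixed by the holonomy group is extended to a
parallel section by parallel displacement. On a supermanifold this gives only
the values of a section at the points, and the dependence on the odd
coordinates has still to be found. Galaev \cite{Gal} defined the holonomy
algebra of a connection over a supermanifold and proved that invariant vectors
do extend to parallel sections. He also proved that invariant supersubspaces
extend to parallel subsheaves \cite[Theorems 6.1 and 7.1]{Gal}.

In the present paper both theorems are proved again, in full generality and
with uniqueness. Let $\xi^1,\dots,\xi^m$ be odd local coordinates, and let
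$D_1,\dots,D_m$ be the covariant derivatives in their directions. If $s$ is any
local section with the correct values at the points, then the required parallel
section is
\begin{equation}\label{main}
X=D_1\cdots D_m(\xi^m\cdots\xi^1s).
\end{equation}
Multiplication by $\xi^m\cdots\xi^1$ kills every section whose values vanish,
so it turns the pointwise holonomy conditions into identities. These identities
allow the derivatives in \eqref{main} to be permuted as if the connection were
flat, and $\na X=0$ follows at once.

The proof in \cite{Gal} determines the coefficients of $X$ in the odd
coordinates one after another. It then verifies the remaining equations by a
simultaneous induction, together with a family of identities for the components
of the derivatives of the curvature. A second proof follows from the work of
Groeger. He obtains a holonomy principle from parallel transport along paths
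with auxiliary odd parameters \cite{Gr1}, and relates it to Galaev's holonomy
through a theorem of Ambrose--Singer type and a comparison theorem
\cite{Gr1,Gr2}. The argument below needs no recursion for coefficients, no
Christoffel symbols and no auxiliary parameters. The only results quoted are the
classical holonomy principles on the underlying manifold.

For flat connections the operator in \eqref{main} is known. Rabin and Rothstein
\cite[Sections 2 and 8]{RR} use it in the product form \eqref{prod} below to
obtain sections parallel in the odd directions. The idea of recovering a module
from its part annihilated by the odd coordinates belongs to Penkov's equivalence
between ${\cal D}$-modules on a supermanifold and on its underlying manifold
\cite{Pen}. The common kernel of the derivatives of the curvature is a classical
device in holonomy theory. What is added here is the observation that these
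tools together settle the case of a curved connection, under exactly Galaev's
hypotheses.

Section \ref{prelim} fixes the notation, and Section \ref{holonomy} recalls the
definition of the holonomy. The theorem on parallel sections is proved in
Section \ref{sections}, and the theorem on parallel subsheaves in Section
\ref{subsheaves}.

\section{Connections on supermanifolds}\label{prelim}

For the basic notions we refer to \cite{Leites}. Throughout, $\M=(M,\OM)$ is a
smooth or real analytic supermanifold of dimension $n|m$ with $M$ connected,
$\T_\M$ is its tangent sheaf, and $\E$ is a locally free sheaf of
$\OM$-supermodules of rank $p|q$. Functions are regarded as multiplication
operators, and $[\cdot,\cdot]$ is the supercommutator. We fix a
{\it connection} $\na$ on $\E$. Thus $\na_Y$ is an operator on $\E$ of the same
parity as the vector field $Y$, it is additive in $Y$, and
$$\na_{fY}=f\na_Y,\qquad [\na_Y,f]=Yf.$$
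The {\it curvature} is $R(Y,Z)=[\na_Y,\na_Z]-\na_{[Y,Z]}$.

Factoring $\E$ by the ideal generated by the odd functions gives the sheaf of
sections of a vector bundle $E=E_{\bar0}\oplus E_{\bar1}$ over $M$, with fibres
$\E_y$. The image $\tilde X$ of a section $X$ of $\E$ is its {\it reduction},
and $X_y=\tilde X(y)\in\E_y$ is its {\it value} at $y$.

By a {\it chart} we mean an open set $U\subset M$ over which $\E$ is free,
together with coordinates $(x^a)=(x^1,\dots,x^n,\xi^1,\dots,\xi^m)$. The index
$i$ refers to the even coordinates, $\al$ and $\beta$ to the odd ones, and $a$
and $b$ to all of them. Let $J\subset\OM(U)$ be the ideal generated by the
$\xi^\al$; then $J^{m+1}=0$. The reduction $\E(U)\to\Ga(U,E)$ is surjective with
kernel $J\E(U)$. Since $J$ is nilpotent, homogeneous sections form a basis of
$\E(U)$ whenever their reductions form a frame of $E|_U$.

Write $\na_a=\na_{\p/\p x^a}$ and $D_\al=\na_{\p/\p\xi^\al}$, so that the
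operators $\na_a$ are the $\na_i$ and the $D_\al$. We have
\begin{equation}\label{comm}
[\na_a,\na_b]=R(\p_a,\p_b),\qquad [\na_i,\xi^\beta]=0,\qquad
[D_\al,\xi^\beta]=\delta_\al^\beta .
\end{equation}
The induced connection $\tilde\na$ on $E$ is given by
$\tilde\na_{\p_i}\tilde X=(\na_iX)^\sim$. Its parallel displacement $\tau_\ga$
along a piecewise smooth curve $\ga$ is even. Its holonomy group at $x$ is
denoted by $\Hol(\tilde\na)_x$.

\section{Holonomy}\label{holonomy}

We use two classical facts about the vector bundle $E$, see e.g.\ \cite{Be,KN}.
In both of them $\ga$ is an arbitrary curve from $x$ to $y$.
\begin{description}
\item[(H1)] A vector $v\in\E_x$ is the value of a $\tilde\na$-parallel section
$\sigma$ of $E$ if and only if it is fixed by $\Hol(\tilde\na)_x$. In that case
$\sigma_y=\tau_\ga v$.
\item[(H2)] A subspace $V\subset\E_x$ is the fibre of a $\tilde\na$-parallel
subbundle $F\subset E$ if and only if it is preserved by $\Hol(\tilde\na)_x$.
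In that case $F_y=\tau_\ga V$.
\end{description}
In the analytic case $\sigma$ and $F$ are analytic, because the displacement
along a coordinate ray depends analytically on its end-point.

Let $\bar\na$ be a connection on $\T_\M$ over an open set. The covariant
derivatives of the curvature are the tensors defined by $\bar\na^0R=R$ and
\begin{equation}\label{rec}
\bar\na^r_{Y_r,\dots,Y_1}R(Y,Z)=
[\na_{Y_r},\bar\na^{r-1}_{Y_{r-1},\dots,Y_1}R(Y,Z)]-\Sigma .
\end{equation}
Here the vector fields are homogeneous, and $\Sigma$ is the signed sum of the
$r+1$ operators obtained from $\bar\na^{r-1}_{Y_{r-1},\dots,Y_1}R(Y,Z)$ by
applying $\bar\na_{Y_r}$ to one of the arguments. The signs will play no role.

\begin{definit}[\cite{Gal}]
The holonomy algebra $\hol(\na)_x\subset\gl(\E_x)$ is the Lie superalgebra
generated by all the endomorphisms
$$\tau_\ga^{-1}\circ\bar\na^r_{Y_r,\dots,Y_1}R_y(Y,Z)\circ\tau_\ga ,$$
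where $\ga$ runs from $x$ to a point $y$, $r\geq0$, the arguments lie in
$T_y\M$, and $\bar\na$ is defined near $y$.
\end{definit}

For a chart $U$, let $\C(U)$ be the real span of the operators
\begin{equation}\label{brackets}
[\na_{Y_r},[\dots,[\na_{Y_1},R(Y,Z)]\dots]],\qquad r\geq0,
\end{equation}
with homogeneous $Y,Z,Y_1,\dots,Y_r\in\T_\M(U)$. By construction,
\begin{equation}\label{closed}
[\na_a,\na_b]\in\C(U),\qquad [\na_a,\C(U)]\subset\C(U).
\end{equation}

\begin{lem}\label{lemC}
For every connection $\bar\na$ on $\T_\M|_U$, the operators
$\bar\na^r_{Y_r,\dots,Y_1}R(Y,Z)$, $r\geq0$, span $\C(U)$.
\end{lem}

{\it Proof.} Let $\C_r$ be the real span of those of order at most $r$. By
\eqref{rec}, $\C_r=\C_{r-1}+\sum_Y[\na_Y,\C_{r-1}]$, and $\C_0$ is spanned by
the $R(Y,Z)$. Hence $\bigcup_r\C_r=\C(U)$. $\Box$

\medskip
So each homogeneous $A\in\C(U)$ supercommutes with functions and has values
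$A_y\in\gl(\E_y)$. Since tangent vectors extend to vector fields on a chart,
{\it $\hol(\na)_x$ is generated by the endomorphisms
$\tau_\ga^{-1}A_y\tau_\ga$,} where $U$ is a chart, $A\in\C(U)$ is homogeneous,
and $\ga$ runs from $x$ to $y\in U$.

\section{Parallel sections}\label{sections}

A section $X$ of $\E$ is {\it parallel} if $\na X=0$; in a chart this means that
$\na_aX=0$ for all $a$. On a chart $U$ put
$$\om=\xi^m\cdots\xi^1,\qquad P=D_1\cdots D_m\,\om:\E(U)\to\E(U),$$
empty products being equal to $1$. The operator $P$ is even. Since $\om J=0$,
\begin{equation}\label{kill}
\tilde s=0\quad\Longrightarrow\quad\om s=0 .
\end{equation}

\begin{lem}\label{lemP}
We have
\begin{equation}\label{prod}
P=(1-\xi^1D_1)\cdots(1-\xi^mD_m).
\end{equation}
The section $Ps$ depends only on $\tilde s$ and has reduction $\tilde s$. If $s$
is parallel, then $Ps=s$.
\end{lem}

{\it Proof.} By \eqref{comm}, the operator $D_\al\xi^\al=1-\xi^\al D_\al$ (no
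summation) commutes with $\xi^\beta$ for $\beta\neq\al$. In
$D_1\cdots D_m\xi^m\cdots\xi^1$ move the middle pair $D_m\xi^m$ to the right of
the remaining $\xi^\beta$. Then do the same with $D_{m-1}\xi^{m-1}$, and so on.
This gives \eqref{prod}. The dependence on $\tilde s$ alone follows from
\eqref{kill}, and the other two assertions follow from \eqref{prod}. $\Box$

\begin{theorem}\label{thsec}
For $x\in M$ and $v\in\E_x$ the following are equivalent:
\begin{description}
\item[(i)] $v$ is the value at $x$ of a parallel section $X\in\E(M)$;
\item[(ii)] $v$ is annihilated by $\hol(\na)_x$ and fixed by
$\Hol(\tilde\na)_x$.
\end{description}
The section $X$ is unique. On a chart $U$ it is given by \eqref{main}, where
$s\in\E(U)$ is any section whose values are the parallel displacements of $v$.
\end{theorem}

In particular, there is a non-zero parallel section if and only if a non-zero
vector satisfies (ii) at one point, and then such a vector exists at every
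point.

\medskip
{\bf Proof of Theorem \ref{thsec}.} Assume (i). Then $\tilde X$ is
$\tilde\na$-parallel, so by (H1) the vector $v$ is fixed by $\Hol(\tilde\na)_x$
and $X_y=\tau_\ga v$. Each operator \eqref{brackets} is a linear combination of
non-empty products of covariant derivatives, so it kills $X$. Hence
$\tau_\ga^{-1}A_y\tau_\ga v=0$ for all $A\in\C(U)$, and (ii) holds. Moreover,
$v$ determines $\tilde X$, and $\tilde X$ determines $X|_U=P(X|_U)$ by Lemma
\ref{lemP}. This proves the uniqueness and the formula.

Assume (ii), and let $\sigma$ be the parallel section of $E$ given by (H1). Take
a chart $U$ and $s\in\E(U)$ with $\tilde s=\sigma|_U$. The sections $\na_is$
have zero reduction because $\sigma$ is parallel. For homogeneous $A\in\C(U)$,
the section $As$ has zero reduction because its value at $y$ is
$A_y\tau_\ga v=0$. Therefore \eqref{kill} gives
\begin{equation}\label{exact}
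\na_i(\om s)=\om\na_is=0,\qquad A(\om s)=\pm\,\om As=0 .
\end{equation}
Thus $\om s$ lies in the common kernel
$$K=\{W\in\E(U)\mid AW=0\text{ for all }A\in\C(U)\}.$$
The operators $\na_a$ preserve $K$: for $W\in K$ and homogeneous $A\in\C(U)$,
\eqref{closed} gives
$$A\na_aW=\pm\big(\na_aAW-[\na_a,A]W\big)=0 .$$
By \eqref{closed} again, they supercommute on $K$; in particular, $D_\al^2=0$
on $K$. Consequently, the section $Ps=D_1\cdots D_m(\om s)$ satisfies
\begin{align*}
D_\al Ps&=\pm D_1\cdots D_\al^2\cdots D_m(\om s)=0,\\
\na_iPs&=D_1\cdots D_m\na_i(\om s)=0 .
\end{align*}
So $Ps$ is a parallel section over $U$ with reduction $\sigma|_U$. By Lemma
\ref{lemP}, a parallel section is determined by its reduction. Hence the
sections obtained on different charts agree on the overlaps, and they define the
required $X\in\E(M)$. $\Box$

\section{Parallel subsheaves}\label{subsheaves}

A subsheaf of supermodules $\F\subset\E$ is {\it locally direct} of rank
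$p_1|q_1$ if near each point it is generated by $p_1$ even and $q_1$ odd members
of a homogeneous basis of $\E$. The values of its sections form a graded
subbundle of $E$, called its {\it reduction}, with fibres $\F_y$. The subsheaf
is {\it parallel} if it is preserved by all the operators $\na_Y$.

We first show that $P$ recovers a parallel submodule from its reduction.

\begin{lem}\label{lemN}
Let $U$ be a chart, and let $N\subset\E(U)$ be an $\OM(U)$-submodule preserved
by $D_1,\dots,D_m$. Suppose that the reductions of $e_1,\dots,e_k\in\E(U)$
generate the module $\tilde N=\{\tilde W\mid W\in N\}$. Then
$Pe_1,\dots,Pe_k$ generate $N$.
\end{lem}

{\it Proof.} By \eqref{prod}, $PN\subset N$ and $(1-P)N\subset JN$. Each $e_j$
has the same reduction as some element of $N$, so $Pe_j\in N$ by Lemma
\ref{lemP}. Let $N'\subset N$ be generated by the $Pe_j$. Given $W\in N$, choose
$W'\in N'$ with the same reduction. Then $P(W-W')=0$, whence
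$$W-W'=(1-P)(W-W')\in JN.$$
Thus $N=N'+JN$. Iterating, we get $N=N'+J^{m+1}N=N'$. $\Box$

\begin{theorem}\label{thsub}
For $x\in M$ and a supersubspace $V\subset\E_x$ of dimension $p_1|q_1$ the
following are equivalent:
\begin{description}
\item[(i)] $V=\F_x$ for a parallel locally direct subsheaf $\F\subset\E$ of rank
$p_1|q_1$;
\item[(ii)] $V$ is preserved by $\hol(\na)_x$ and by $\Hol(\tilde\na)_x$.
\end{description}
The subsheaf $\F$ is unique.
\end{theorem}

{\bf Proof of Theorem \ref{thsub}.} Assume (i). The reduction of $\F$ is
$\tilde\na$-parallel, so by (H2) the space $V$ is preserved by
$\Hol(\tilde\na)_x$ and $\F_y=\tau_\ga V$. Each operator $A$ of the form
\eqref{brackets} preserves $\F|_U$. Hence $A_y\F_y\subset\F_y$, and
$\tau_\ga^{-1}A_y\tau_\ga$ preserves $V$. This proves (ii).

Assume (ii), and let $F\subset E$ be the parallel subbundle given by (H2). It is
graded, since the $\tau_\ga$ are even. Put $k=p_1+q_1$. Around any point choose
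a chart $U$ and a homogeneous basis $e_1,\dots,e_{p+q}$ of $\E(U)$ such that
$\tilde e_1,\dots,\tilde e_k$ form a frame of $F|_U$. Put $N_r=0$ for $r<0$ and
$$N_0=\{\om s\mid s\in\E(U),\ \tilde s\in\Ga(U,F)\},\qquad
N_r=N_{r-1}+\sum_a\na_aN_{r-1}\quad(r\geq1).$$
We shall see that $N_m$ is the required submodule over $U$.

The condition $\tilde s\in\Ga(U,F)$ is preserved by multiplication by functions,
by the $\na_i$ because $F$ is parallel, and by $\C(U)$ because of (ii). All
these operators supercommute with $\om$, so they preserve $N_0$. If $B$ is a
homogeneous function or a homogeneous element of $\C(U)$, then $[\na_a,B]$ is of
the same kind, and $B\na_a=\pm(\na_aB-[\na_a,B])$. By induction, every $N_r$ is
therefore an $\OM(U)$-submodule preserved by $\C(U)$.

We now reorder factors, as in the proof of the Poincar\'e--Birkhoff--Witt
theorem. Modulo $N_{r-1}$, the space $N_r$ is spanned by the expressions
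$\na_{a_1}\cdots\na_{a_r}W$ with $W\in N_0$. Replacing two neighbouring factors
by their supercommutator, which lies in $\C(U)$, gives an element of $N_{r-2}$.
Hence the factors supercommute modulo $N_{r-1}$. The expression then lies in
$N_{r-1}$ if some $D_\al$ occurs twice. It also lies in $N_{r-1}$ if some
$\na_i$ occurs, since that factor can be moved next to $W$ and
$\na_iW\in N_0$. Only products of distinct $D_\al$ remain, so
\begin{equation}\label{stop}
N_{m+1}=N_m,\qquad N_m=N_{m-1}+D_1\cdots D_mN_0 .
\end{equation}

The first equality says that $N_m$ is preserved by all the $\na_a$. Next,
$N_0\subset J^m\E(U)$, and $\na_a$ maps $J^l\E(U)$ into $J^{l-1}\E(U)$ for
$l\geq1$. Hence $N_{m-1}\subset J\E(U)$. The space $D_1\cdots D_mN_0$ consists
of the sections $Ps$ with $\tilde s\in\Ga(U,F)$, so the second equality and
Lemma \ref{lemP} give $\tilde N_m=\Ga(U,F)$. By Lemma \ref{lemN}, $N_m$ is
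generated by $Pe_1,\dots,Pe_k$. These sections belong to the homogeneous basis
$Pe_1,\dots,Pe_{p+q}$ of $\E(U)$. Thus they generate a parallel locally direct
subsheaf of $\E|_U$ with reduction $F|_U$.

Finally, take any parallel locally direct subsheaf with reduction $F$ over an
open subset of $U$. Lemma \ref{lemN}, applied on small open sets, shows that it
too is generated by $Pe_1,\dots,Pe_k$. So the subsheaves constructed on
different charts agree on the overlaps and define $\F$. Since $V$ determines
$F$, this also shows that $\F$ is unique. $\Box$

\end{document}
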